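# When does the formal degree determine the Langlands parameter of a unipotent representation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opdam's uniqueness theorem for spectral transfer morphisms rests on the fact that the formal degree of a supercuspidal unipotent representation, as a function of $q$, determines its Langlands parameter. Feng and Opdam asked whether this holds for all unipotent discrete series. We prove that it does for unitary groups. We show that it fails in infinitely many ranks in each of the types $B_n$, $D_n$ and ${}^2D_n$, although the class of Frobenius is still determined. We also show that, apart from a few small residue fields, all these uniqueness statements hold over a single local field: one real number replaces the function of $q$.

## 1. Introduction

### 1.1. Setting

Let $k$ be a non-archimedean local field whose residue field has $\mathbf q$ elements. Let $G$ be a connected absolutely almost simple $k$-group that splits over an unramified extension. The *type* of $G$ is that of its quasi-split inner form, and ${}^3D_4$ counts as exceptional. Put $\mathfrak g=\operatorname{Lie}G^\vee$. Let $S_d$ be the irreducible $d$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$.

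A *parameter* $\varphi$ means a discrete unramified Langlands parameter for $G$. It gives a finite-order automorphism $F_\varphi=\operatorname{Ad}\varphi(\mathrm{Frob})$ of $\mathfrak g$ and a commuting action of $\mathrm{SL}_2(\mathbb C)$. These have no common nonzero fixed vector.

Write $\varphi\approx\varphi'$ if the two parameters are conjugate after twisting by a weakly unramified character. Equivalently, their actions on $\mathfrak g$ are conjugate under an inner automorphism.

Decompose $\mathfrak g=\bigoplus_\nu S_{d_\nu}$, with $F_\varphi$ acting on the $\nu$-th summand by $\zeta_\nu$. For real $q>1$ put

$$
\gamma_\varphi(q)=\prod_\nu\left|\frac{q^{(d_\nu-1)/4}-\zeta_\nu q^{-(d_\nu-1)/4}}{q^{(d_\nu+1)/4}-\zeta_\nu q^{-(d_\nu+1)/4}}\right|. \tag{1}
$$

Then $\gamma_\varphi(\mathbf q)=\mathbf q^{-\dim G/2}\,|\gamma(0,\operatorname{Ad}\circ\varphi,\psi)|$ for an additive character $\psi$ of order $0$.

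Call $\varphi$ **rigid** if every parameter $\varphi'$ for which $\gamma_{\varphi'}/\gamma_\varphi$ is a constant function satisfies $\varphi'\approx\varphi$.

### 1.2. Previous results

Unipotent discrete series representations $\pi$ of $G(k)$ correspond bijectively to relevant enhanced parameters $(\varphi_\pi,\rho_\pi)$. This is due to Lusztig for adjoint groups; see [FOS2, Theorem 2.1] for the general case. With the Haar measure of [O1], the formula conjectured by Hiraga, Ichino and Ikeda [HII] reads

$$
\operatorname{fdeg}(\pi)=\Delta(\varphi_\pi,\rho_\pi),\qquad 
\Delta(\varphi,\rho):=\frac{\dim\rho}{\#Z_{G^\vee}(\varphi)}\,\gamma_\varphi(\mathbf q). \tag{2}
$$

Opdam proved (2) for adjoint groups [O1, Theorem 4.11]. Feng, Opdam and Solleveld proved it in general [FOS2]. The formula has since been extended beyond this setting, for example in [So] and [Ri].

We are concerned with the converse. Opdam's main theorem [O1, Theorem 3.4] gives an *essentially unique* spectral transfer morphism from each unipotent Hecke algebra to the Iwahori–Hecke algebra of the quasi-split form. A morphism of rank zero amounts to a parameter $\varphi$ with $\gamma_\varphi$ proportional to a prescribed function of $q$. Its essential uniqueness is therefore the rigidity of $\varphi$. Opdam reduces his uniqueness statement to rank zero.

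Rigidity was known in the following cases.

* **(K1)** $\varphi$ is the parameter of a supercuspidal representation ([FO]; see [FOS1, Theorem 1]).
* **(K2)** $G$ is exceptional ([Re], [O1, §3.2.3], [Fe]), or $G$ has inner type $A$, where there is only one $\approx$-class.

Uniqueness of the whole parametrization under further compatibility axioms is proved in [O2, Theorem 4.5.1] and [FOS2, Theorem 2.1]. All these results treat $q$ as a variable.

Feng and Opdam name as the main motivation of [FO] the question whether *every* parameter is rigid. They leave it open for classical groups.

### 1.3. New results

**Theorem A.** If $G$ has type ${}^2A_n$, every parameter is rigid.

**Theorem B.** Let $G$ have type $B_n$, $C_n$, $D_n$ or ${}^2D_n$, and suppose that $\gamma_{\varphi'}/\gamma_\varphi$ is constant.

1. $F_\varphi$ and $F_{\varphi'}$ are conjugate under an inner automorphism.
2. If $\varphi$ and $\varphi'$ define the same unipotent class in $G^\vee$, then $\varphi\approx\varphi'$.
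3. If one of the two Frobenius eigenspaces $V_\pm$ of $\varphi$ in the standard representation (§2.1) has dimension at most $5$, then $\varphi\approx\varphi'$.

Part 3 includes all parameters with real infinitesimal character, that is, those for which $F_\varphi$ is a pinned automorphism.

The next theorem answers the question of Feng and Opdam negatively.

**Theorem C.** Let $G$ be the quasi-split special orthogonal group of one of the following types:

* $B_n$, with $n=62m-66$ and $m\ge49$ odd;
* $D_n$, with $n=62m+66$ and $m\ge48$ even;
* ${}^2D_n$, with $n=93m-27$ and $m\ge48$ even.

Then there are parameters $\varphi\not\approx\varphi'$ with $\gamma_\varphi=\gamma_{\varphi'}$. Over every $k$, all representations in the two $L$-packets have the same formal degree.

Finally we fix the field. Call $\mathbf q$ *admissible* for $G$ in the following cases:

* any $\mathbf q$, in types $A_n$, ${}^2A_n$ and $B_n$;
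* $\mathbf q\ge3$, in types $C_n$, $D_n$ and ${}^2D_n$;
* $\mathbf q\ge11$, in the exceptional types.

**Theorem D.** Let $\mathbf q$ be admissible. If the real numbers $\Delta(\varphi,\rho)$ and $\Delta(\varphi',\rho')$ are equal, then the function $\gamma_{\varphi'}/\gamma_\varphi$ is constant.

Combining (2) and Theorem D with (K1), (K2), Theorem A and Theorem B(3) gives the following stronger form of the uniqueness theorem.

**Corollary E.** Let $\mathbf q$ be admissible, and let $\pi$ be a unipotent discrete series representation of $G(k)$. Assume one of the following:

* $G$ has type $A_n$ or ${}^2A_n$, or is exceptional;
* $\pi$ is supercuspidal;
* $\varphi_\pi$ is as in Theorem B(3).

Then every enhanced parameter $(\varphi,\rho)$ with $\Delta(\varphi,\rho)=\operatorname{fdeg}(\pi)$ satisfies $\varphi\approx\varphi_\pi$.

The corollary concerns one representation of one group over one field, and it assumes no compatibility axioms.

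Two questions are not settled here: whether every parameter is rigid in type $C_n$, and whether Theorem D holds for the finitely many non-admissible $\mathbf q$.

The last step in the proof of Theorem A is a classical generating-function argument. It comes from the problem of recovering a set from its pairwise sums (Selfridge–Straus [SS], Lambek–Moser [LM]). The products of binomials in Lemma 2 are modelled on the counterexamples to that problem.

## 2. A Laurent polynomial that encodes the gamma factor

### 2.1. Parameters of classical groups

We recall the standard classification (compare [FO, §4.4]). For a finite set $A$ of integers, $|A|$ denotes the sum of its elements and $\#A$ their number.

Suppose $\mathrm{SL}_2$ preserves a nondegenerate symmetric or alternating form on a space $W$. Its centralizer in the isometry group is a product of orthogonal and symplectic groups of the multiplicity spaces. So the centralizer is finite exactly when $W$ is a sum of distinct $S_a$, with all $a$ odd in the symmetric case and all $a$ even in the alternating case. It then consists of the sign changes on the summands.

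**Types $B$, $C$, $D$, ${}^2D$.** In type $B_n$ we have $\mathfrak g=\mathfrak{sp}(V)=\operatorname{Sym}^2V$, and we put $\epsilon=1$. In the other types $\mathfrak g=\mathfrak{so}(V)=\Lambda^2V$, and we put $\epsilon=-1$. Let $N=\dim V$.

The automorphism $F_\varphi$ is conjugation by an isometry of $V$, unique up to sign, which commutes with $\mathrm{SL}_2$. An eigenvalue other than $\pm1$ would give a torus centralizing $\varphi$. Hence

$$
V=V_+\oplus V_-,\qquad V_+=\bigoplus_{a\in A}S_a,\qquad V_-=\bigoplus_{b\in B}S_b. \tag{3}
$$

Here $A$ and $B$ are sets of positive integers with $|A|+|B|=N$. Their elements are all even if $\epsilon=1$ and all odd if $\epsilon=-1$.

The $\approx$-classes correspond bijectively to the unordered pairs $\{A,B\}$. In the orthogonal case a sign change on one summand has determinant $-1$, so conjugacy under $\mathrm O(V)$ and under $\mathrm{SO}(V)$ agree. For $\epsilon=-1$ and $N=2n$, the type is $D_n$ if $|B|$ is even and ${}^2D_n$ if $|B|$ is odd.

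Write $\mathfrak g_\zeta$ for the $\zeta$-eigenspace of $F_\varphi$. Then $\mathfrak g_{-1}=V_+\otimes V_-$. The space $\mathfrak g_1$ is the sum of the symmetric squares of $V_\pm$ if $\epsilon=1$, and of their exterior squares if $\epsilon=-1$.

**Type ${}^2A_{N-1}$.** We replace $\mathfrak g=\mathfrak{sl}(V)$ by $\mathfrak{gl}(V)$, with $F_\varphi=-1$ on the scalars. This multiplies every $\gamma_\varphi$ by the same factor $2/(q^{1/2}+q^{-1/2})$.

Now $F_\varphi(X)$ is minus the adjoint of $X$ for a nondegenerate $\mathrm{SL}_2$-invariant bilinear form on $V$. Define the isometry $T$ by $(w,v)=(v,Tw)$. Then $F_\varphi^2$ is conjugation by $T^{\pm1}$, so $T$ is semisimple. As before, discreteness forces its eigenvalues to be $\pm1$.

The form is symmetric on the $(+1)$-eigenspace $V_+$ and alternating on the $(-1)$-eigenspace $V_-$. Thus (3) holds with $A$ a set of odd numbers and $B$ a set of even numbers. The pair $(A,B)$ determines the $\approx$-class.

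The automorphism $F_\varphi$ exchanges $\operatorname{Hom}(V_+,V_-)$ and $\operatorname{Hom}(V_-,V_+)$, and its square is $-1$ on them. With $i=\sqrt{-1}$ we therefore have

$$
\mathfrak g_1=\Lambda^2V_+\oplus\operatorname{Sym}^2V_-,\qquad
\mathfrak g_{-1}=\operatorname{Sym}^2V_+\oplus\Lambda^2V_-,\qquad
\mathfrak g_{\pm i}\cong V_+\otimes V_-. \tag{4}
$$

### 2.2. The polynomial

Let $z$ be a variable. For an integer $n$ and a rational function $P$, put

$$
[n]=z^n-z^{-n},\qquad \langle n\rangle=z^n+z^{-n},\qquad P^*(z)=P(z^2).
$$

Also put

$$
\kappa=\frac{z-1}{z+1},\qquad \tau=\kappa^*=\frac{[1]}{\langle1\rangle}=\frac{[1]^2}{[2]}.
$$

To a parameter as in (3) attach

$$
f=\sum_{a\in A}[a],\qquad g=\sum_{b\in B}[b].
$$

For an $\mathrm{SL}_2$-module $W$, let $E(W)$ be $[1]^2$ times its character. Since $S_d$ has character $[d]/[1]$, we have $E(S_d)=\langle d+1\rangle-\langle d-1\rangle$. Moreover

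$$
E(V_+\otimes V_-)=fg,\qquad
E(\operatorname{Sym}^2V_+)=\tfrac12(f^2+\tau f^*),\qquad
E(\Lambda^2V_+)=\tfrac12(f^2-\tau f^*), \tag{5}
$$

and likewise for $V_-$. Define

$$
\Gamma_\varphi=E(\mathfrak g_1)+E(\mathfrak g_{-1})^*-E(\mathfrak g_{-1})+E(\mathfrak g_i)^{**}-E(\mathfrak g_i)^*=\sum_jp_jz^j .
$$

This Laurent polynomial is invariant under $z\mapsto z^{-1}$ and vanishes at $z=1$.

**Lemma 1.** Let $\beta_j=q^{j/4}-q^{-j/4}$, and let $e$ be the multiplicity of $S_1$ in $\mathfrak g_{-1}$. Then

$$
\gamma_\varphi=2^e\prod_{j\ge1}\beta_j^{-p_j}.
$$

The ratio $\gamma_{\varphi'}/\gamma_\varphi$ is constant if and only if $\Gamma_{\varphi'}=\Gamma_\varphi$.

*Proof.* Consider the factors of (1).

* A summand $S_d$ of $\mathfrak g_1$ has $d>1$. It contributes $\beta_{d-1}/\beta_{d+1}$.
* For a summand of $\mathfrak g_{-1}$, use $q^{j/4}+q^{-j/4}=\beta_{2j}/\beta_j$ for $j\ge1$. For $j=0$ the left side equals $2$.
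* The summands of $\mathfrak g_i$ and $\mathfrak g_{-i}$ occur in pairs and have $d$ even. For them use $|q^{j/4}-iq^{-j/4}|^2=\beta_{4j}/\beta_{2j}$.

This proves the formula.

As a function of $q^{1/4}$, $\beta_j$ vanishes at a primitive $2j$-th root of unity, while $\beta_1,\dots,\beta_{j-1}$ do not. So the $\beta_j$ are multiplicatively independent modulo constants. Finally, the $p_j$ with $j\ge1$ determine $\Gamma_\varphi$, by symmetry and because $\Gamma_\varphi(1)=0$. ∎

In types $B$, $C$, $D$ and ${}^2D$, formula (5) gives $e=\#(A\cap B)$ and $\Gamma_\varphi=\Gamma(f,g)$, where

$$
2\Gamma(f,g)=(f-g)^2+2(fg)^*+\epsilon\tau(f+g)^*. \tag{6}
$$

In type ${}^2A$, formulas (4) and (5) give

$$
E(\mathfrak g_{\pm1})=\tfrac12\bigl(f^2+g^2\mp\tau(f-g)^*\bigr),\qquad E(\mathfrak g_i)=fg.
$$

Hence $\Gamma_\varphi=U^*$, where

$$
U=\tfrac12(f-g)^2-\kappa(f-g)+\bigl(fg+\tfrac12\kappa(f-g)\bigr)^*. \tag{7}
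$$

In all cases only even powers of $z$ occur in $\Gamma_\varphi$.

## 3. Unitary groups: proof of Theorem A

By Lemma 1 it suffices to show that $U$ determines $(A,B)$.

Put $x=2/[1]$ and $y=\langle1\rangle/[1]$, so that $y-x=\kappa$ and $y+x=\kappa^{-1}$. Let

$$
\hat f=f+x,\qquad \hat g=g+y.
$$

Write $\equiv$ for equality up to adding a rational function independent of $(A,B)$. Then

$$
\tfrac12(\hat f-\hat g)^2\equiv\tfrac12(f-g)^2-\kappa(f-g),
$$

$$
\hat f\hat g-\tfrac12\kappa^{-1}(\hat f+\hat g)\equiv fg+\tfrac12\kappa(f-g).
$$

So (7) becomes

$$
U\equiv\tfrac12(\hat f-\hat g)^2+(\hat f\hat g)^*-\tfrac12\tau^{-1}(\hat f+\hat g)^*. \tag{8}
$$

Under $z\mapsto-z$, the function $\hat f$ is odd. The functions $\hat g$ and $\tau$, and all starred functions, are even. The odd part of the right side of (8) is therefore $-\hat f\hat g$. Thus $U$ determines $\hat f\hat g$.

Now put

$$
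\Xi=[1](\hat f+\hat g)=[1](f+g)+2+\langle1\rangle .
$$

This is a Laurent polynomial with $\Xi(z^{-1})=\Xi(z)$ and $\Xi(1)=4$. Since $\tau\cdot[2]=[1]^2$, formula (8) can be rewritten as

$$
U\equiv\frac{\Xi^2-\Xi^*}{2[1]^2}+(\hat f\hat g)^*-2\hat f\hat g .
$$

Hence $U$ also determines $\Xi^2-\Xi^*$.

Suppose two parameters give the same $U$, and that $\sigma=\Xi-\Xi'$ is nonzero. Then

$$
\sigma\cdot(\Xi+\Xi')=\sigma^*.
$$

Substitute $z=\exp\theta$, and let $r$ be the order of vanishing of $\sigma$ at $\theta=0$. Comparing leading coefficients gives $8=2^r$, so $r=3$. But $\sigma$ is an even function of $\theta$, so $r$ is even. This is a contradiction.

Thus $U$ determines $\Xi$, hence $f+g$, hence $A\cup B$. The sets $A$ and $B$ consist of its odd and its even elements respectively. ∎

## 4. Proof of Theorem B

By Lemma 1 we have $\Gamma(f,g)=\Gamma(f',g')$.

**Part 1.** As $z\to1$, we have $E(W)/[1]^2\to\dim W$ and $E(W)^*/[1]^2\to4\dim W$. Therefore

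$$
\lim_{z\to1}\frac{\Gamma_\varphi}{[1]^2}=\dim\mathfrak g_1+3\dim\mathfrak g_{-1}=\dim\mathfrak g+2|A||B| .
$$

Since $|A|+|B|=N$, the unordered pair $\{|A|,|B|\}$ is determined. This pair determines the class of $F_\varphi$.

**Part 2.** The hypothesis gives $f+g=f'+g'$. Put $Q=fg-f'g'$. Using $(f-g)^2=(f+g)^2-4fg$ in (6), we get $Q^*=2Q$.

Comparing extreme exponents shows that $Q$ is constant, and then $Q=0$. So the two pairs have the same sum and the same product, and $\{f,g\}=\{f',g'\}$.

**Part 3.** By Part 1 we may label the sets so that $|A|=|A'|$ and $|B|=|B'|\le5$. An integer at most $5$ has at most one partition into distinct parts of a prescribed parity. Hence $B=B'$.

Suppose that $u=f-f'$ is nonzero. By (6),

$$
u\,(f+f'-2g)+u^*(2g^*+\epsilon\tau)=0. \tag{9}
$$

Substitute $z=\exp\theta$, and let $r\ge1$ be the order of vanishing of $u$ at $\theta=0$. The coefficient of $\theta^{r+1}$ in (9) gives

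$$
4(|A|-|B|)+2^r(8|B|+\epsilon)=0 .
$$

The left side is positive unless $B=\emptyset$ and $\epsilon=-1$.

In that remaining case (9) reads $u(f+f')=\tau u^*$. Comparing growth as $z\to\infty$ gives $\deg u=\deg(f+f')$. So $A$ and $A'$ have different maxima, say $a=\max A\ge\max A'+2$.

Then $\Lambda^2V_+$ contains $S_{2a-3}$, whereas every constituent of $V'_+\otimes V'_+$ has dimension at most $2a-5$. This contradicts $E(\Lambda^2V_+)=\Gamma_\varphi=\Gamma_{\varphi'}=E(\Lambda^2V'_+)$. Hence $A=A'$. ∎

## 5. Distinct packets with equal formal degrees

Put $\eta=-\epsilon$. We use (6) to define $\Gamma(f,g)$ for arbitrary Laurent polynomials $f$ and $g$.

### 5.1. An identity

**Lemma 2.** Let $R$ be a Laurent polynomial, and let $s,t,u,u'$ be integers. Put

$$
H=\langle1\rangle(\langle u\rangle+\langle u'\rangle)R^*,\qquad
h=H+\eta[1]\langle u\rangle,\qquad h'=H+\eta[1]\langle u'\rangle,
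$$

$$
f=\langle s\rangle h-R,\qquad g=\langle t\rangle h'-R,\qquad
f'=\langle s\rangle h'-R,\qquad g'=\langle t\rangle h-R .
$$

Let $\sigma=f+g-f'-g'$. Then $fg-f'g'=-R\sigma$ and $\Gamma(f,g)=\Gamma(f',g')$.

*Proof.* The first claim follows from $(f+R)(g+R)=(f'+R)(g'+R)$.

We have $\sigma=(\langle s\rangle-\langle t\rangle)(h-h')$, and

$$
h-h'=\eta[1](\langle u\rangle-\langle u'\rangle),\qquad
h+h'=\langle1\rangle(\langle u\rangle+\langle u'\rangle)(2R^*+\eta\tau).
$$

Now $[1]\langle1\rangle=[1]^*$, and $\langle a\rangle^2-\langle b\rangle^2=(\langle a\rangle-\langle b\rangle)^*$ for all $a,b$. Hence

$$
h^2-h'^2=(h-h')^*(2R^*+\eta\tau).
$$

It follows that

$$
(f-g)^2-(f'-g')^2=(\langle s\rangle^2-\langle t\rangle^2)(h^2-h'^2)=\sigma^*(2R^*+\eta\tau).
$$

By (6),

$$
2\Gamma(f,g)-2\Gamma(f',g')=\sigma^*(2R^*+\eta\tau)-2R^*\sigma^*+\epsilon\tau\sigma^*=0. \qquad ∎
$$

It remains to choose the data so that each of $f,g,f',g'$ is a sum of distinct terms $[a]$, with $a>0$ of the correct parity.

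**Example.** Take $\eta=1$, $R=[15]$ and $(s,t,u,u')=(7,3,21,11)$. Then

$$
h=[8]+[10]+[18]+[22]+[40]+[42]+[50]+[52],
$$

$$
h'=[8]+[12]+[18]+[20]+[40]+[42]+[50]+[52].
$$

Using $\langle s\rangle[a]=[a+s]+[a-s]$, we find that $f,g,f',g'$ correspond to

$$
\begin{aligned}
A&=\{1,3,11,15,17,25,29,\ 33,35,43,45,47,49,57,59\},\\
B&=\{5,9,11,15,17,21,23,\ 37,39,43,45,47,49,53,55\},\\
A'&=\{1,5,11,13,19,25,27,\ 33,35,43,45,47,49,57,59\},\\
B'&=\{5,7,11,13,19,21,25,\ 37,39,43,45,47,49,53,55\}.
\end{aligned}
$$

Each set has sum $469$. Also $\#(A\cap B)=7$ and $\#(A'\cap B')=9$. So these are inequivalent parameters of type ${}^2D_{469}$ with $\gamma_{\varphi'}=4\gamma_\varphi$. This already answers the question of Feng and Opdam. The construction below removes the constant factor.

### 5.2. Proof of Theorem C

Choose a set $J$ and an integer $v$ from one row of the following table. In it,

$$
K=\{2j\pm1:j\in J\},\qquad Y=(K+v)\cup(K-v).
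$$

| Row | $J$ | $v$ | $K$ | $Y\setminus J$ |
|---|---|---|---|---|
| I | $-1,3$ | $6$ | $-3,-1,5,7$ | $-9,-7,1,5,11,13$ |
| II | $-3,-1,3$ | $8$ | $-7,-5,-3,-1,5,7$ | $-15,-13,-11,-9,1,5,7,13,15$ |

Both rows have these properties.

* **(a)** The sets $K+v$ and $K-v$ are disjoint, and $J\subset Y\subset[-15,15]$.
* **(b)** For $w=\pm v$, the set $Y\setminus J$ contains $w-1$ but not $w+1$.
* **(c)** The set $K\subset[-7,7]$ contains $-1$ but not $1$.

Put $c_\pm=32\pm v$, so that $24\le c_-<c_+\le40$. Define

$$
X_\pm=Y\cup(K+c_\pm)\cup(K-c_\pm).
$$

By (a) and (c), each of $X_+$ and $X_-$ is a disjoint union of four translates of $K$. It consists of odd integers in $[-47,47]$.

Let $m\ge48$ be even if $\eta=1$ and odd if $\eta=-1$. For a finite set $X$ of integers write

$$
[n;X]=\sum_{x\in X}[n+\eta x].
$$

Apply Lemma 2 with

$$
R=[m;J],\qquad s=16+v,\qquad t=16-v,\qquad u=m+16\eta,\qquad u'=m-16\eta .
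$$

**Step 1: the four polynomials.** We have $\langle1\rangle R^*=[2m;K]$ and $\langle u\rangle+\langle u'\rangle=\langle m\rangle\langle16\rangle$. Thus

$$
H=\langle16\rangle\bigl([3m;K]+[m;K]\bigr).
$$

Since $\langle s\rangle\langle16\rangle=\langle c_+\rangle+\langle v\rangle$ and $\langle t\rangle\langle16\rangle=\langle c_-\rangle+\langle v\rangle$, we obtain

$$
\langle s\rangle H-R=[3m;X_+]+[m;X_+\setminus J],
$$

$$
\langle t\rangle H-R=[3m;X_-]+[m;X_-\setminus J].
$$

The remaining terms of $f,g,f',g'$ are $\eta[1]$ times, respectively,

$$
\begin{aligned}
\langle s\rangle\langle u\rangle&=\langle m+\eta c_+\rangle+\langle m-\eta v\rangle,\\
\langle t\rangle\langle u'\rangle&=\langle m-\eta c_-\rangle+\langle m-\eta v\rangle,\\
\langle s\rangle\langle u'\rangle&=\langle m-\eta c_+\rangle+\langle m+\eta v\rangle,\\
\langle t\rangle\langle u\rangle&=\langle m+\eta c_-\rangle+\langle m+\eta v\rangle .
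\end{aligned}
$$

For every integer $w$,

$$
\eta[1]\langle m+\eta w\rangle=[m+\eta(w+1)]-[m+\eta(w-1)].
$$

On a set that contains $w-1$ but not $w+1$, let $T_w$ be the operation that replaces $w-1$ by $w+1$. By (b) and (c), all the operations below are defined, and

$$
\begin{aligned}
f&=[3m;X_+]+[m;\,T_{c_+}T_{-v}(X_+\setminus J)],\\
g&=[3m;X_-]+[m;\,T_{-c_-}T_{-v}(X_-\setminus J)],\\
f'&=[3m;X_+]+[m;\,T_{-c_+}T_{v}(X_+\setminus J)],\\
g'&=[3m;X_-]+[m;\,T_{c_-}T_{v}(X_-\setminus J)].
\end{aligned}
$$

All the sets here consist of odd integers in $[-47,47]$, and $m\ge48$. In each line, the terms $[a]$ of the first sum therefore have $a>2m$, and those of the second have $0<a<2m$. All these $a$ are odd if $\eta=1$ and even if $\eta=-1$. So $f,g,f',g'$ come from sets $A,B,A',B'$ as in §2.1.

**Step 2: the ranks.** We have $\#X_\pm=8\,\#J$ and $|X_\pm|=4|K|=16|J|$. Each operation $T_w$ increases the sum of a set by $2$. So each of $A,B,A',B'$ has $15\,\#J$ elements, with sum

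$$
n=31\,(m\,\#J+\eta|J|)+4\eta .
$$

Thus $N=2n$, and the three cases of the theorem arise as follows.

* Row I with $\eta=-1$ gives type $B_n$ with $n=62m-66$.
* Row I with $\eta=1$ gives $n=62m+66$. This is even, so the type is $D_n$.
* Row II with $\eta=1$ gives $n=93m-27$. This is odd, so the type is ${}^2D_n$.

**Step 3: the parameters are inequivalent.** The number $m+\eta(c_++1)$ lies in $A$ but not in $A'$. Also $A\ne B'$, because $X_+\ne X_-$. Hence $\{A,B\}\ne\{A',B'\}$.

**Step 4: the formal degrees agree.** Lemma 2 gives $\Gamma_\varphi=\Gamma_{\varphi'}$.

The polynomial $\sigma$ of Lemma 2 is a linear combination of terms $[m+\eta x]$, with $x$ of the form $\pm v\pm1$, $\pm c_+\pm1$ or $\pm c_-\pm1$. None of these $x$ lies in $J$. Hence $fg-f'g'=-R\sigma$ has constant term zero.

The constant term of $fg$ is $-2\,\#(A\cap B)$. So $\#(A\cap B)=\#(A'\cap B')$, and Lemma 1 gives $\gamma_\varphi=\gamma_{\varphi'}$.

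Finally, $G^\vee$ is $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$. For both parameters the centralizer is $\{\pm1\}^{30\,\#J}$ in the first case, and a subgroup of index two in that group in the second. Since $G$ is quasi-split, the relevant enhancements are representations of a quotient of this abelian group. They have dimension one. By (2), all members of the two packets have the same formal degree. ∎

## 6. One field suffices: proof of Theorem D

In inner type $A$ there is nothing to prove. Put $\mathcal P=\{2\}$ in the other classical types and $\mathcal P=\{2,3,5\}$ in the exceptional types. A *$\mathcal P$-unit* is a positive rational number involving only primes in $\mathcal P$.

Let $\Phi_n$ be the $n$-th cyclotomic polynomial, and put $\Psi_n(q)=q^{-\deg\Phi_n/2}\,\Phi_n(q)$.

**Step 1: the shape of a formal degree.** We claim that

$$
\frac{\dim\rho}{\#Z_{G^\vee}(\varphi)}\,\gamma_\varphi(q)=c\prod_{n\ge2}\Psi_n(q)^{a_n(\varphi)}, \tag{10}
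$$

where $c$ is a $\mathcal P$-unit and the $a_n(\varphi)$ are integers, almost all zero.

The enhancement $\rho$ is an irreducible representation of a central extension of $Z_{G^\vee}(\varphi)/Z(G^\vee)^{\mathrm{Frob}}$. So $\dim\rho$ divides $\#Z_{G^\vee}(\varphi)$.

Suppose $G$ is classical. By §2.1, sign changes give a subgroup of index at most two in the centralizer of $\varphi$ in the adjoint group of $G^\vee$. That centralizer is thus a $2$-group. So is $Z(G^\vee)^{\mathrm{Frob}}$; in type ${}^2A$ this holds because Frobenius inverts the centre. Hence $Z_{G^\vee}(\varphi)$ is a $2$-group.

Only even powers of $z$ occur in $\Gamma_\varphi$, and $\beta_{2j}=\prod_{n\mid j}\Psi_n$. By Lemma 1, $\gamma_\varphi=2^e\prod_{n\ge1}\Psi_n^{a_n(\varphi)}$ with

$$
a_n(\varphi)=-\sum_{j>0,\ 2n\mid j}p_j. \tag{11}
$$

Each factor of (1) has a finite nonzero limit as $q\to1$, so $a_1(\varphi)=0$. This proves (10) for classical groups.

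For exceptional groups, (10) follows from two published facts about adjoint $G$.

* The function $\gamma_\varphi$ is the order of a subgroup of $Z_{G^\vee}(\varphi)$, times a quotient of products of $q$-integers $(q^{j/2}-q^{-j/2})/(q^{1/2}-q^{-1/2})$. See [GR, §5.1] and the proof of [O1, Theorem 4.11].
* The order of $Z_{G^\vee}(\varphi)$ involves only the primes $2$, $3$ and $5$. See the lists in [Re] and [O1, §§3.2.3, 4.4].

An isogeny does not change $\gamma_\varphi$, and it changes $\#Z_{G^\vee}(\varphi)$ only by powers of $2$ and $3$.

Now put $\delta_n=a_n(\varphi')-a_n(\varphi)$. By (10) and the hypothesis,

$$
\prod_{n\ge2}\left(\frac{\Phi_n(\mathbf q)^2}{\mathbf q^{\deg\Phi_n}}\right)^{\delta_n}\quad\text{is a }\mathcal P\text{-unit}. \tag{12}
$$

We must show that every $\delta_n$ is zero.

**Step 2: primitive prime divisors.** Define a set $I$ of indices by

* $I=\{2\}$ if $G$ is classical and $\mathbf q\ge3$;
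* $I=\{2,6\}$ if $G$ is classical and $\mathbf q=2$;
* $I=\{2,4\}$ if $G$ is exceptional.

Suppose that $\delta_n\ne0$ for some $n\notin I$, and take the largest such $n$. Then $n\ge3$ and $(\mathbf q,n)\ne(2,6)$. By Zsigmondy's theorem [Zs], there is a prime $\ell$ modulo which $\mathbf q$ has order exactly $n$.

Since $\ell\equiv1\pmod n$ and $n\notin I$, we have $\ell\notin\mathcal P$. The prime $\ell$ divides $\Phi_n(\mathbf q)$, and it divides $\Phi_j(\mathbf q)$ only if $n\mid j$.

An index $j\in I$ is a multiple of $n$ only when $(\mathbf q,n,j)=(2,3,6)$. In that case $\ell=7$ does not divide $\Phi_6(2)=3$. So $\ell$ occurs in exactly one nontrivial factor of (12), which is a contradiction. Hence $\delta_n=0$ for all $n\notin I$.

**Step 3: classical groups with $\mathbf q\ge3$.** Now $\bigl((\mathbf q+1)^2/\mathbf q\bigr)^{\delta_2}$ is a power of $2$. One of the coprime numbers $\mathbf q$ and $\mathbf q+1$ has an odd prime factor. Therefore $\delta_2=0$.

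**Step 4: types ${}^2A$ and $B$ with $\mathbf q=2$.** From (11), $a_1(\varphi)=0$ and $\Gamma_\varphi(1)=0$, we get

$$
a_2(\varphi)=\sum_{j>0,\ j\equiv2\ (4)}p_j=-\tfrac14\Gamma_\varphi(i).
$$

The Laurent polynomial $\kappa\cdot[a]$ takes the value $4a(-1)^a$ at $z=-1$. Both $f$ and $g$ vanish at $z=\pm1$, and in type $B$ they also vanish at $z=i$.

So (7) gives $\Gamma_\varphi(i)=U(-1)=4N$ in type ${}^2A$, and (6) gives $\Gamma_\varphi(i)=2N$ in type $B$. In both cases $a_2(\varphi)$ is independent of $\varphi$, and $\delta_2=0$. Then (12) says that $(9/4)^{\delta_6}$ is a power of $2$, so $\delta_6=0$.

**Step 5: exceptional groups with $\mathbf q\ge11$.** We use two standard consequences of Størmer's theorem [St]. For a positive integer $x$:

* $x^2+1$ is a $\{2,3,5\}$-unit only for $x=1,2,3,7$;
* $x(x+1)$ is a $\{2,3,5\}$-unit only for $x=1,2,3,4,5,8,9,15,24,80$.

Neither list contains a prime power $\mathbf q\ge11$.

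Hence some prime $\ell\ge7$ divides $\mathbf q^2+1$. It does not divide $\mathbf q(\mathbf q+1)$, so (12) gives $\delta_4=0$. Likewise some prime $\ell\ge7$ divides exactly one of $\mathbf q$ and $\mathbf q+1$, so $\delta_2=0$. ∎
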